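\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hpg}[3]{{}_3\mathrm{F}_2\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propose}[theorem]{Proposition}

\title{An elementary proof of the Darboux evaluations\\ for the projective monodromy PSL$(2,\FF_7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vidunas gave three Belyi coverings of degree 24 that turn the ${}_3\mathrm F_2$-functions with projective monodromy group PSL$(2,\FF_7)$ into radical functions, together with 24 representative Darboux evaluations. His derivation rests on the invariants of Klein's quartic and on computer algebra. We give a proof of the whole result that can be checked by hand. Counting the poles of a cubic differential reduces two basic cases to 13 Taylor coefficients. The other cases follow by comparing divisors and 7 more coefficients.
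\end{abstract}

\section{Introduction}

An algebraic hypergeometric function may become a product of powers once a suitable covering is substituted for its argument. A classical instance, valid near $x=0$, is
\[
{}_2\mathrm F_1\!\left(\left.\genfrac{}{}{0pt}{}{a,\;a+\frac12}{2a+1}\right|4x(1-x)\right)=(1-x)^{-2a}.
\]
Vidunas calls such formulas \emph{Darboux evaluations}. He worked them out for algebraic Gauss functions in \cite{Vid13}. In \cite{Vid} he treated the ${}_3\mathrm F_2$-functions whose projective monodromy group is the simple group $\Lambda=\mathrm{PSL}(2,\FF_7)$ of order 168. These fill three entries of the Beukers--Heckman list \cite{BH}, which he divides into the types ($k$A), ($k$B) with $k=3,4,7$; see \S\ref{sec:darb}. His main result is the following.

\begin{theorem}[Vidunas]\label{th:main}
Let $\Phi_3,\Phi_7,\Phi_4$ be the functions \eqref{eq:phi3}, \eqref{eq:phi7}, \eqref{eq:phi4} on the respective curves
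\[
\PP^1,\qquad E_7:\ v^2=u(1-11u+32u^2),\qquad E_4:\ w^2=p(1+22p-7p^2).
\]
\begin{enumerate}
\item[(i)] They are Belyi maps of degree $24$. Their branching patterns over $0,\infty,1$ are $[7^31^3/3^8/2^{12}]$, $[7^31^3/7^31^3/2^{12}]$ and $[7^31^3/4^6/2^{12}]$.
\item[(ii)] The $24$ evaluations in Theorems $\ref{th:3a}$--$\ref{th:3b}$, $\ref{th:7b}$, $\ref{th:7a}$, $\ref{th:4b}$, $\ref{th:4a}$ hold.
\item[(iii)] The map $\Phi_k$ is a Darboux covering for every equation of type {\rm($k$A)} or {\rm($k$B)}. The pulled-back equation has a basis of radical solutions and projective monodromy group $\ZZ/7\ZZ$. Up to isomorphism, no other covering of degree $24$ reduces $\Lambda$ to $\ZZ/7\ZZ$.
\end{enumerate}
\end{theorem}

Part (ii) consists of all formulas in Theorems 3.1--3.3, 5.1--5.3, 6.1 and 6.2 of \cite{Vid}. Two misprints are corrected in \S\ref{sec:4}.

The proof in \cite{Vid} starts from the hypergeometric parametrization of Klein's quartic, which goes back to Halphen and Hurwitz, and from Klein's invariants. It obtains $\Phi_7$ by normalizing a plane curve of degree 12 with {\sf Maple}. The evaluations in genus 1 are then transported through cubic transformations and contiguous relations, or selected from lists of candidates. The intermediate expressions are not printed there. Equations with monodromy $\Lambda$ are also studied through invariant curves in \cite{Kato,San,KS}, and through coverings of degree 21 in \cite{Vid18b}. We know of no other proof of Theorem \ref{th:main}.

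We reverse the order of the argument: the evaluations come first, and the reduction of monodromy is a consequence. The failure of a radical function to solve a third order equation is measured by a cubic differential. The local exponents bound its poles, and the symmetries of the covering turn a few Taylor coefficients at one point into enough zeros to make it vanish. This settles the types (3A) and (7B) independently of each other. Klein's curve, its invariants, the fiber product, the cubic transformations and the contiguous relations are not needed.

Our proof verifies the formulas and does not explain how to discover them. From \cite{Vid} we keep the notation, the use of divisor tables, the quadratic link between $\Phi_7$ and $\Phi_4$, and the idea of conjugating the monodromy. No result of \cite{Vid} is assumed. Lemma \ref{lm:contact} adapts the familiar method of proving modular identities by the valence formula. Identity \eqref{eq:klein} is Klein's (see \cite[\S4]{Elk}), and \eqref{eq:schl} is Schl\"afli's modular equation of degree 7 (see \cite{Web}); both are checked directly. The degree 8 Belyi maps behind them have dessins with four edges, which are catalogued in \cite{Adr}.

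\section{Preliminaries}

Section \ref{sec:hyp} lists the standard facts that we use. Section \ref{sec:rad} gives two tests for a radical function to be a solution. Section \ref{sec:darb} deduces part (iii) of Theorem \ref{th:main} from the other two parts.

\subsection{Hypergeometric functions}\label{sec:hyp}

Put $\theta=z\,d/dz$. For $a,b\in\QQ^3$ let $H(a;b)$ be the equation
\[
(\theta-b_1)(\theta-b_2)(\theta-b_3)\,Y=z\,(\theta+a_1)(\theta+a_2)(\theta+a_3)\,Y.
\]
Its local exponents are the $b_i$ at $z=0$ and the $a_i$ at $z=\infty$. If $Y(z)$ is a solution, then $z^cY(z)$ solves $H(a-c;b+c)$, and $Y(1/z)$ solves $H(b;a)$.

The evaluations concern the seven equations in Table \ref{t:eq}. In each of them the $a_i$ are distinct modulo $\ZZ$, and so are the $b_i$. A basis of solutions at $z=0$ is $z^{b_i}f_i(z)$, where
\[
f_i(z)=\hpg{a_1+b_i,\;a_2+b_i,\;a_3+b_i}{1+b_i-b_j,\;1+b_i-b_l}{z},\qquad \{i,j,l\}=\{1,2,3\}.
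\]
There is a similar basis at $z=\infty$. Since $\sum(a_i+b_i)=\frac32$, at $z=1$ there is a basis of power series in $\sqrt{1-z}$ with the exponents $0,\frac12,1$; see \cite[\S2]{BH}.

We use two classical theorems. The first is Levelt's \cite[\S3]{BH}. If no $a_i+b_j$ is an integer, then in a suitable basis the monodromy around $\infty$ and the inverse monodromy around $0$ are the companion matrices of $\prod_j(X-e^{2\pi i a_j})$ and $\prod_j(X-e^{-2\pi i b_j})$. The second is Whipple's transformation \cite[\S3.1]{AAR}:
\begin{equation}\label{eq:whipple}
\hpg{\frac\alpha2,\;\frac{\alpha+1}2,\;1+\alpha-\beta-\gamma}{1+\alpha-\beta,\;1+\alpha-\gamma}{\frac{-4z}{(1-z)^2}}
=(1-z)^\alpha\,\hpg{\alpha,\;\beta,\;\gamma}{1+\alpha-\beta,\;1+\alpha-\gamma}{z}.
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{orders of $y_1$ at the simple} & \\
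Type & $a$ & $b$ & zeros of $\Phi$ & poles of $\Phi$ & $\deg R_i$\\ \hline
(3A) & $(-1,13,27)/42$ & $(0,1,3)/7$ & $(0,1,3)/7$ & & 0\\
(3B) & $(-3,11,25)/42$ & $(0,2,3)/7$ & $(0,3,2)/7$ & & 1\\ \hline
(7B) & $(-1,1,9)/14$ & $(0,1,5)/7$ & $(0,5,1)/7$ & $(-1,9,1)/14$ & 0\\
(7A) & $(-1,1,5)/14$ & $(0,2,6)/7$ & $(0,2,6)/7$ & $(1,5,-1)/14$ & 0\\
(7A$'$) & $(-1,3,11)/14$ & $(0,1,3)/7$ & $(0,1,3)/7$ & $(11,-1,3)/14$ & 0\\ \hline
(4B) & $(-1,6,13)/28$ & $(0,1,5)/7$ & $(0,5,1)/7$ & & 0\\
(4A) & $(-3,11,18)/28$ & $(0,1,3)/7$ & $(0,1,3)/7$ & & 2\\ \hline
\end{tabular}
\caption{The seven equations. To get the orders of $y_i$, apply to both triples the cyclic shift that brings $b_i$ to the first place.}
\label{t:eq}
\end{table}

\subsection{Radical solutions}\label{sec:rad}

A \emph{radical function} on a compact curve $B$ is a root of a nonzero rational function. Its divisor has rational coefficients and determines it up to a constant factor. So a radical function without poles is constant, and one with a principal divisor is rational.

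Consider a third order Fuchsian equation on $B$, and a point $P$ with local parameter $t$. We say that a radical function $y$ has \emph{contact} $n$ at $P$ if, for some local solution $Y$, the quotient $Y/y$ is a power series $1+O(t^n)$.

\begin{lemma}\label{lm:contact}
Let $B$ have genus $g$. Suppose that $y$ has contact $n_P$ at each point $P$, with $n_P=3$ for almost all $P$. Put $\Delta=\sum(n_P-3)P$. Then $y$ is a solution if $\deg\Delta>6g-6$. It is also a solution if $g=1$, $\deg\Delta=0$ and $\Delta$ is not principal.
\end{lemma}
\begin{proof}
Write the equation near $P$ as $L_tY=0$, with $L_t$ monic in $d/dt$. The expression
\[
\Omega=\frac{L_t\,y}{y}\,(dt)^3
\]
depends neither on $t$ nor on the branch of $y$. Hence it is a meromorphic cubic differential on $B$. A Fuchsian operator $L_t$ lowers orders by at most 3, so $L_ty=L_t(y-Y)=y\cdot O(t^{n_P-3})$. If $\Omega\ne0$, it follows that $\dv\Omega\ge\Delta$. But $\dv\Omega$ has degree $6g-6$, and it is principal when $g=1$.
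\end{proof}

Now let $\Phi$ be one of the three coverings. Its branching will always be established before it is used. Let $H^*$ be the equation obtained by substituting $z=\Phi$ into a corresponding equation of Table \ref{t:eq}. We call the simple zeros and simple poles of $\Phi$ \emph{special}. The local structure of $H^*$ is as follows.
\begin{itemize}
\item At a special point the exponents are the $b_i$ or the $a_i$, so they are distinct modulo $\ZZ$.
\item At any other point, every solution is $t^\lambda$ times a power series, where $\lambda$ is the smallest exponent. The exponents are $7b_i$ at a multiple zero, $ea_i$ at a pole of order $e$, and $0,1,2$ elsewhere, including the points over $z=1$.
\end{itemize}
Suppose that $y$ has order $\lambda$ at a non-special point. Matching terms one at a time shows that
\begin{equation}\label{eq:free}
\text{$y$ has contact 2 if $\lambda+1$ is an exponent, and contact 3 if $\lambda+1$ and $\lambda+2$ both are.}
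\end{equation}

Apart from Theorem \ref{th:3inf}, each evaluation has the form $f_i(\Phi)=r_i$. It holds near a simple zero of $\Phi$, the \emph{base point}, and $r_i$ is a radical function with the value 1 there. We always put
\[
y_i=\Phi^{b_i}r_i.
\]
A radical solution of order $b_i$ at the base point is a constant multiple of $\Phi^{b_i}f_i(\Phi)$. Thus the evaluation holds if and only if $y_i$ solves $H^*$.

The divisor of $y_i$ is read off from its factors, with the help of Tables \ref{t:e7} and \ref{t:e4} in genus 1. In every case
\[
\dv y_i=\sum_P\lambda_P\,P+R_i .
\]
Here $\lambda_P$ is the exponent listed in Table \ref{t:eq} if $P$ is special, and the smallest exponent otherwise. The divisor $R_i$ is effective and integral, and contains no special point. Its degree is given in Table \ref{t:eq}.

\begin{lemma}\label{lm:div}
Let $Y$ be a radical solution of $H^*$ whose orders at the special points agree modulo $\ZZ$ with those of $y_i$. Then $\dv(Y/y_i)$ is integral and at least $-R_i$. In particular, $y_i$ is a solution if $R_i=0$.
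\end{lemma}
\begin{proof}
The order of $Y$ at $P$ is a local exponent. So it equals $\lambda_P$ if $P$ is special, and lies in $\lambda_P+\ZZ_{\ge0}$ otherwise.
\end{proof}

\subsection{Darboux coverings}\label{sec:darb}

Let $H(a;b)$ be the equation (3A), (7B) or (4B) of Table \ref{t:eq}, and let $N=42$, $14$ or $28$ respectively. Take an integer $n$ prime to $N$, and $c\in\QQ$. An \emph{$(n,c)$-twist} of $H(a;b)$ is an equation $H(a';b')$ such that, after reordering,
\[
a'\equiv na-c,\qquad b'\equiv nb+c\pmod\ZZ.
\]
By \cite[Theorem 7.1 and Table 8.3, Nos.~2--4]{BH}, these twists and their images under $z\mapsto1/z$ are exactly the equations $H(a';b')$ with projective monodromy group $\Lambda$. We need this only for part (iii) of Theorem \ref{th:main}. For each $k$, the twists make up the two types ($k$A), ($k$B) of \cite{Vid}. For their images under $z\mapsto 1/z$, one replaces $\Phi_k$ by $1/\Phi_k$.

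\begin{lemma}\label{lm:twist}
Suppose that $y_1,y_2,y_3$ solve the pull-back of $H(a;b)$. Then the pull-back of any $(n,c)$-twist has a basis of solutions $\rho_i\,\Phi^c\,y_i^{\,n}$ with rational functions $\rho_i$.
\end{lemma}
\begin{proof}
We may assume $c=0$. Take an automorphism of $\CC$ that raises the $N$th roots of unity to the $n$th power. By Levelt's theorem, it carries the monodromy representation of $H(a;b)$ to that of the twist. After pull-back, the former is the direct sum of the characters of the $y_i$. Their values are $N$th roots of unity, since each $y_i^N$ is rational. Hence the latter is the direct sum of the characters of the $y_i^n$. This gives a basis $Y_i$ with $Y_i/y_i^n$ single-valued. These quotients have moderate growth, so they are rational.
\end{proof}

The map $\Phi$ is a \emph{Darboux covering} if the pulled-back equation has a solution whose logarithmic derivative in $z$ is rational on $B$ and has degree $\deg\Phi$ over $\CC(z)$.

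\begin{proof}[Proof that {\rm(i)} and {\rm(ii)} imply {\rm(iii)}]
Lemma \ref{lm:twist} gives a basis of radical solutions. So the projective monodromy group of the pull-back is an abelian subgroup of $\Lambda$. It contains the local monodromy at the base point, which has order 7. An element of order 7 generates its own centralizer in $\Lambda$, so this subgroup is $\ZZ/7\ZZ$.

The subgroup has index 24. Hence any degree 24 covering that reduces $\Lambda$ to $\ZZ/7\ZZ$ corresponds to the full preimage of a Sylow 7-subgroup in the fundamental group. Sylow subgroups are conjugate, which gives uniqueness.

Finally, a radical solution $Y$ of the basis is a point of the projective plane of solutions. Its stabilizer in $\Lambda$ contains $\ZZ/7\ZZ$ and acts faithfully on the tangent plane at that point. The only larger subgroups are $\Lambda$ and a non-abelian group of order 21, and neither embeds in $\mathrm{GL}(2,\CC)$. So $Y'/Y$ has exactly 24 conjugates over $\CC(z)$.
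\end{proof}

\section{The cases (3A) and (3B)}

Put $F_1=1+5x-8x^2+x^3$ and $G=G_0G_1$, where
\[
G_0=1-x+x^2,\qquad G_1=1-235x+1430x^2-1695x^3+270x^4+229x^5+x^6.
\]
The covering is
\begin{equation}\label{eq:phi3}
\Phi_3=\frac{1728\,x(x-1)F_1^7}{G^3}.
\end{equation}
Its simple zeros are taken in the order $0,1,\infty$, and the base point is $x=0$.

\begin{propose}
The map $\Phi_3$ is invariant under $\sigma(x)=1/(1-x)$. It is a Belyi map with the branching pattern $[7^31^3/3^8/2^{12}]$.
\end{propose}
\begin{proof}
The degree 3 function $h=F_1/(x^2-x)=x+\sigma(x)+\sigma^2(x)-8$ is $\sigma$-invariant, and
\[
h^2+13h+49=\frac{G_0^3}{(x^2-x)^2},\qquad h^2+245h+2401=\frac{G_1}{(x^2-x)^2}.
\]
With $s=49/h$ we get
\begin{equation}\label{eq:klein}
\frac{1728}{\Phi_3}=\frac{(s^2+13s+49)(s^2+5s+1)^3}{s}=1728+\frac{(s^4+14s^3+63s^2+70s-7)^2}{s}.
\end{equation}
So $\Phi_3$ has degree 24, and all zeros of $\Phi_3-1$ have even order. The fibers over $0,\infty,1$ have at most $6$, $8$, $12$ points. By the Riemann--Hurwitz formula they have at least 26 points in total, with equality only if there is no other branching. The claim follows.
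\end{proof}

\subsection{Evaluations of type (3A)}

\begin{theorem}\label{th:3a}
Near $x=0$,
\begin{align*}
\hpg{-\frac1{42},\frac{13}{42},\frac9{14}}{\frac47,\;\frac67}{\Phi_3}&=(1-x)^{1/7}\,G^{-1/14},\\
\hpg{\frac5{42},\frac{19}{42},\frac{11}{14}}{\frac57,\;\frac87}{\Phi_3}&=(1-x)^{2/7}\,F_1^{-1}\,G^{5/14},\\
\hpg{\frac{17}{42},\frac{31}{42},\frac{15}{14}}{\frac97,\;\frac{10}7}{\Phi_3}&=(1-x)^{-3/7}\,F_1^{-3}\,G^{17/14}.
\end{align*}
\end{theorem}
\begin{proof}
We have $G=1-236x+1666x^2+\cdots$ and $\Phi_3=-1728(x+742x^2+\cdots)$. For $i=1,2,3$, both $7\log f_i(\Phi_3)$ and $7\log r_i$ expand respectively as
\[
117x+\tfrac{26181}2x^2+O(x^3),\qquad -627x+O(x^2),\qquad -2108x+O(x^2).
\]
So $y_1,y_2,y_3$ have contacts $3,2,2$ at $x=0$. The symmetry $\sigma$ preserves $H^*$, and by Table \ref{t:eq} it permutes the $y_i$ cyclically up to constant factors. Hence $y_1$ has contacts $3,2,2$ at $0,1,\infty$. By \eqref{eq:free} it has contact 2 at the three roots of $F_1$, and contact 3 elsewhere. Thus $\deg\Delta=-5>-6$ in Lemma \ref{lm:contact}. Therefore $y_1$ is a solution, and so are its images $y_2,y_3$.
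\end{proof}

The solutions at $z=\infty$ are linear combinations of the same three functions. Put $\omega=e^{2\pi i/3}$ and
\begin{gather*}
\mu(x)=\frac{x+\omega+1}{\omega(1-x)},\qquad \chi(x)=(1-\omega x)^{1/7}(1-\omega^2x)^{3/7},\\
F_2=1+\frac{39\omega-16}{49}x^3,\qquad G_2=1-\frac{435\omega+745}{392}x^3+\frac{18357\omega+14632}{16807}x^6.
\end{gather*}

\begin{theorem}\label{th:3inf}
The function $\Phi_3^*=1/\Phi_3(\mu(x))$ equals $(24\omega+8)x^3G_2^3/\big((1-x^3)F_2^7\big)$. For $\ell=0,1,2$ put $\alpha=\frac\ell3-\frac1{42}$, and let $(\beta_1,\beta_2;c_\ell)$ be $(\frac13,\frac23;1)$, $(\frac23,\frac43;\frac1{1-2\omega})$, $(\frac43,\frac53;\frac3{21+7\omega})$ respectively. Then near $x=0$,
\[
\frac{c_\ell\,(xG_2)^\ell}{F_2^{7\alpha}\,(1-x^3)^\alpha}\;
\hpg{\alpha,\,\alpha+\frac17,\,\alpha+\frac37}{\beta_1,\;\beta_2}{\Phi_3^*}
=\frac{\chi(x)+\omega^\ell\chi(\omega^2x)+\omega^{2\ell}\chi(\omega x)}3.
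\]
\end{theorem}
\begin{proof}
The map $\mu$ sends $\omega^2,\omega,1$ to $0,1,\infty$. Hence $h(\mu)$ is a M\"obius function of $x^3$ with its pole at $x^3=1$. Its values at $x=0,\infty$ are $\kappa^2,\bar\kappa^2$, where $\kappa=1+3\omega$. After the substitution $\mu$ we therefore have
\[
h=\frac{\kappa^2F_2}{1-x^3},\qquad h^2+13h+49=\frac{-27x^3}{(1-x^3)^2},\qquad h^2+245h+2401=\frac{-8\kappa^5G_2}{(1-x^3)^2}.
\]
This gives $\Phi_3^*$. Comparing divisors, the $y_i(\mu)$ are constant multiples of the three functions $(xG_2)^{-1/14}\chi(\omega^jx)$. Up to a constant, the left-hand side is $(xG_2)^{1/14}$ times the solution with exponent $\alpha$ at $z=\infty$. So it lies in the span of the $\chi(\omega^jx)$.

It is also $x^\ell$ times a series in $x^3$. Hence it is proportional to the right-hand side, which collects the terms of $\chi$ of degree $\ell$ modulo 3. The constants agree because $\chi=1+\frac{3+2\omega}7x+\frac{6-3\omega}{49}x^2+\cdots=c_0+c_1x+c_2x^2+\cdots$.
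\end{proof}

\subsection{Evaluations of type (3B)}

\begin{theorem}\label{th:3b}
Near $x=0$,
\begin{align*}
\hpg{-\frac1{14},\frac{11}{42},\frac{25}{42}}{\frac47,\;\frac57}{\Phi_3}&=(1-3x)(1-x)^{3/7}\,G^{-3/14},\\
\hpg{\frac3{14},\frac{23}{42},\frac{37}{42}}{\frac67,\;\frac97}{\Phi_3}&=(1-\tfrac23x)(1-x)^{-2/7}\,F_1^{-2}\,G^{9/14},\\
\hpg{\frac5{14},\frac{29}{42},\frac{43}{42}}{\frac87,\;\frac{10}7}{\Phi_3}&=(1+\tfrac12x)(1-x)^{-1/7}\,F_1^{-3}\,G^{15/14}.
\end{align*}
\end{theorem}
\begin{proof}
The equation is a $(-1,\frac37)$-twist of (3A), and $(3,3,3)-(3,0,1)=(0,3,2)$. So Lemma \ref{lm:twist} supplies, for each $i$, a solution $Y$ as in Lemma \ref{lm:div}. Since $\deg R_i=1$, the quotient $f_i(\Phi_3)/r_i$ is a rational function of degree at most 1. Modulo $x^2$, both $7\log f_i(\Phi_3)$ and $7\log r_i$ equal $330x$, $-\frac{3404}3x$, $-\frac{3741}2x$ for $i=1,2,3$. Hence the quotient is $1+O(x^2)$, and so it equals 1.
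\end{proof}

\section{The cases (7A) and (7B)}

\subsection{Degree 24 map}

Let $P_0$ be the point at infinity on $E_7$, and put
\[
P_1=(\tfrac14,\tfrac14),\quad P_2=(\tfrac18,\tfrac18),\quad P_3=(0,0),\quad P_4=(\tfrac18,-\tfrac18),\quad P_5=(\tfrac14,-\tfrac14).
\]
A tilde denotes the substitution $v\mapsto-v$. The translation by $P_3$ is
\[
\nu(u,v)=\Big(\frac1{32u},\,-\frac v{32u^2}\Big).
\]
Table \ref{t:e7} lists some functions and their divisors. There $U$ is an effective divisor of degree 3, and $V=\nu(U)$. The entries follow by evaluating at the $P_j$ and using
\begin{gather*}
v^2-u^2=u(1-4u)(1-8u),\qquad F_3\widetilde F_3=(1-8u)^3,\qquad F_4\widetilde F_4=(1-4u)^2(1-8u),\\
G_3\widetilde G_3=(1-4u)(1-20u+96u^2-64u^3),\qquad G_3\circ\nu=G_4/(64u^2).
\end{gather*}
The table shows that $P_j=jP_1$ in the group law. It also shows that the points of $U$ sum to $P_5$, and those of $V$ sum to $P_2$. The cubic in $G_3\widetilde G_3$ is irreducible over $\QQ$. So $U$ and $V$ are two different Galois orbits, each of three points.

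\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Function & Divisor & Function & Divisor\\ \hline
$u$ & $2P_3-2P_0$ & $F_3=1-4v-4u$ & $3P_2-3P_0$\\
$1-4u$ & $P_1+P_5-2P_0$ & $F_4=1-2v-6u$ & $2P_5+P_2-3P_0$\\
$1-8u$ & $P_2+P_4-2P_0$ & $G_3=1+2v-10u+16u^2$ & $U+P_1-4P_0$\\
$v-u$ & $P_1+P_2+P_3-3P_0$ & $G_4=1-4v-20u+64u^2$ & $V+P_4-4P_0$\\ \hline
\end{tabular}
\caption{Divisors on $E_7$. The substitution $v\mapsto-v$ exchanges $P_1$ with $P_5$, and $P_2$ with $P_4$.}
\label{t:e7}
\end{table}

Put
\[
\widehat G_3=\frac{(v+u)G_3}{1-4u}=v+3u-4uv-20u^2,\qquad \widehat G_4=\frac{(v-u)G_4}{1-8u}=v-5u-8uv+24u^2.
\]
With $A=P_3+P_5+P_1$ and $C=P_0+P_2+P_4$, the covering and its divisor are
\begin{equation}\label{eq:phi7}
\Phi_7=-\frac{128\,(1-4u)\,\widehat G_3^{\,7}}{u^3(1-8u)\,G_4^7},\qquad \dv\Phi_7=A+7U-C-7V.
\end{equation}
The special points are taken in the order written in $A$ and $C$. The base point is $P_3$, with local parameter $v$ and $u=v^2+11v^4+\cdots$. Let $\sigma$ be the translation by $P_2$, which has order 3.

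\begin{propose}\label{pr:phi7}
We have $\Phi_7\circ\sigma=\Phi_7$ and $\Phi_7\circ\nu=1/\Phi_7$. The map $\Phi_7$ is a Belyi map with the branching pattern $[7^31^3/7^31^3/2^{12}]$.
\end{propose}
\begin{proof}
Define
\[
m=\frac{u(1-4u)^2}{(1-8u)^2},\qquad \xi=-\frac{16(v+u)G_3}{(1-8u)G_4},\qquad \zeta=\frac\xi{32m},\qquad\text{so that}\quad \Phi_7=\frac{\xi^4\zeta^3}{64}.
\]
The divisors of $m,\xi,\zeta$ are $2A-2C$, $\;A+U-C-V$ and $C+U-A-V$. Substitution gives $\xi\circ\nu=8/\xi$ and $\zeta\circ\nu=1/\zeta$.

A function over $\QQ$ with a $\sigma$-invariant divisor is itself $\sigma$-invariant, because $\sigma$ multiplies it by a rational cube root of unity. This applies to $m$. The cubic above equals $(1-8u)^2(1-4m)$, so the fiber $m=\frac14$ consists of the Galois orbits $U$ and $\widetilde U$. The map $\sigma$ is defined over $\QQ$ and has order 3, so it preserves each of them. Hence $U$, $V$, $\xi$ and $\zeta$ are $\sigma$-invariant. This proves the first claim.

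Next we show that
\begin{equation}\label{eq:schl}
\zeta+\frac1\zeta+7-\xi-\frac8\xi=0.
\end{equation}
The left-hand side is invariant under $\langle\sigma,\nu\rangle$. Its poles are at most simple, and they lie on the two orbits $A+C$ and $U+V$. It vanishes at $P_3$, where $\xi=-16v(1+7v+\cdots)$ and $\zeta=-(1+7v+\cdots)/(2v)$. So on the genus 1 curve $E_7/\langle\sigma,\nu\rangle$ it has a zero and at most one simple pole. Hence it vanishes identically.

Equation \eqref{eq:schl} defines a smooth curve in $(\CC^*)^2$, since it has no solution with $\zeta^2=1$ and $\xi^2=8$. The curve $\xi^4\zeta^3=64$ is parametrized by $\xi=64/s^3$, $\zeta=s^4/64$. On it, the left-hand side of \eqref{eq:schl} becomes the square
\[
\frac1{64}\Big(s^2-4s-8-\frac{32}s+\frac{64}{s^2}\Big)^2.
\]
The two curves are therefore tangent wherever they meet. So every zero of $\Phi_7-1$ is multiple, and the fiber over 1 has $d\le12$ points. It accounts for $24-d$ zeros of $d\Phi_7/\Phi_7$. This differential has 12 simple poles, hence only 12 zeros. Thus $d=12$, and there is no other branching.
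\end{proof}

Let $J$ be the sum of the 12 points over $z=1$. We have shown that
\begin{equation}\label{eq:J}
\dv(1-\Phi_7)=2J-C-7V,\qquad \dv(d\Phi_7/\Phi_7)=J-A-C-U-V.
\end{equation}

\subsection{Evaluations of type (7B)}

\begin{theorem}\label{th:7b}
Near $(u,v)=(0,0)$,
\begin{align*}
\hpg{-\frac1{14},\frac1{14},\frac9{14}}{\frac27,\;\frac67}{\Phi_7}&=\frac{(1-4u)^{1/7}(1-8u)^{4/7}F_4^{2/7}}{F_3^{1/14}\,G_4^{1/2}},\\
\hpg{\frac1{14},\frac3{14},\frac{11}{14}}{\frac37,\;\frac87}{\Phi_7}&=\frac{(1-8u)^{1/14}\,\widetilde F_4^{\,6/7}\,G_4^{1/2}}{(1-4u)^{1/7}\,\widetilde F_3^{\,3/14}\,G_3},\\
\hpg{\frac9{14},\frac{11}{14},\frac{19}{14}}{\frac{11}7,\;\frac{12}7}{\Phi_7}&=\frac{(1-8u)\,\widetilde F_3^{\,1/14}\,\widehat G_4^{\,9/2}}{u^{13/7}(v-u)^{3/14}(v+u)^{4/7}G_3^5}.
\end{align*}
\end{theorem}
\begin{proof}
We compute modulo $v^4$. Then $\log(u/v^2)=11v^2$, $\;\log(1+u/v)=v-\frac12v^2+\frac{34}3v^3$, and
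\begin{align*}
\log F_3&=-4v-12v^2-\tfrac{112}3v^3,& \log G_3&=2v-12v^2+\tfrac{68}3v^3,\\
\log F_4&=-2v-8v^2-\tfrac{44}3v^3,& \log G_4&=-4v-28v^2-\tfrac{304}3v^3.
\end{align*}
Put $Z=-\Phi_7/64=2v+98v^2+2616v^3$. The hypergeometric series give
\begin{alignat*}{2}
7\log f_1(\Phi_7)&=6Z-134Z^2+4647Z^3&&=12v+52v^2+344v^3,\\
7\log f_2(\Phi_7)&=-11Z+\tfrac{517}2Z^2-\tfrac{27389}3Z^3&&=-22v-44v^2-\tfrac{1444}3v^3,\\
7\log f_3(\Phi_7)&=-114Z+2686Z^2-94880Z^3&&=-228v-428v^2-4352v^3.
\end{alignat*}
Adding the logarithms of the factors gives the same three values for $7\log r_i$. So each $y_i$ has contact 4 at $P_3$.

Here $b=a+\frac1{14}$, so $H^*$ is preserved by $Y\mapsto\Phi_7^{1/14}\,(Y\circ\nu)$ as well as by $Y\mapsto Y\circ\sigma$. By Table \ref{t:eq}, both operations permute the $y_i$ up to constant factors. The group $\langle\sigma,\nu\rangle$ is transitive on the six points $P_j$, so each $y_i$ has contact 4 at all of them. By \eqref{eq:free} it has contact 2 on $U+V$, and contact 3 elsewhere. Thus $\Delta=A+C-U-V$. This divisor has degree 0 and sums to $P_2\ne P_0$ in the group law, so it is not principal. Lemma \ref{lm:contact} applies.
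\end{proof}

\subsection{Evaluations of type (7A)}

\begin{theorem}\label{th:7a}
Near $(u,v)=(0,0)$,
\begin{align*}
\hpg{-\frac1{14},\frac1{14},\frac5{14}}{\frac17,\;\frac57}{\Phi_7}&=\frac{F_3^{1/14}\,F_4^{1/7}\,\widetilde F_4^{\,3/7}}{G_4^{1/2}},\\
\hpg{\frac3{14},\frac5{14},\frac9{14}}{\frac37,\;\frac97}{\Phi_7}&=\frac{(1-4u)^{4/7}F_3^{1/14}\,\widetilde F_4^{\,4/7}\,G_4^{3/2}}{\widetilde F_3^{\,4/7}\,G_3^2},\\
\hpg{\frac{11}{14},\frac{13}{14},\frac{17}{14}}{\frac{11}7,\;\frac{13}7}{\Phi_7}&=\frac{(1-8u)\,\widetilde F_3^{\,5/14}\,\widehat G_4^{\,11/2}}{u^{16/7}(v-u)^{1/14}(v+u)^{6/7}G_3^6},\\[4pt]
\hpg{-\frac1{14},\frac3{14},\frac{11}{14}}{\frac47,\;\frac67}{\Phi_7}&=\frac{(1-4u)^{1/7}\,\widetilde F_3^{\,3/14}\,\widetilde F_4^{\,1/7}}{(1-8u)^{1/14}\,G_4^{1/2}},\\
\hpg{\frac1{14},\frac5{14},\frac{13}{14}}{\frac57,\;\frac87}{\Phi_7}&=\frac{(1-4u)^{2/7}(1-8u)^{1/7}F_3^{1/14}\,\widetilde F_4^{\,2/7}\,G_4^{1/2}}{G_3},\\
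\hpg{\frac5{14},\frac9{14},\frac{17}{14}}{\frac97,\;\frac{10}7}{\Phi_7}&=\frac{(1-8u)(v-u)^{3/14}\,\widehat G_4^{\,5/2}}{u^{8/7}(v+u)^{3/7}\,\widetilde F_3^{\,1/14}\,G_3^3}.
\end{align*}
\end{theorem}
\begin{proof}
The two triples belong to the rows (7A) and (7A$'$) of Table \ref{t:eq}. These are $(-1,c)$-twists of (7B) with $c=0$ and $c=\frac17$. Let $y$ be the first solution of (7B). Modulo $\ZZ$, the orders of $\Phi_7^c/y$ at the special points are
\[
(0,2,6)/7,\ \ (1,5,-1)/14\quad\text{for }c=0;\qquad (1,3,0)/7,\ \ (-1,3,11)/14\quad\text{for }c=\tfrac17.
\]
The other two solutions of (7B) give the cyclic shifts. These are the orders listed in the two rows, and $R_i=0$. Lemmas \ref{lm:twist} and \ref{lm:div} finish the proof.
\end{proof}

\section{The cases (4A) and (4B)}\label{sec:4}

\subsection{Degree 24 map}

Let $Q_0$ be the point at infinity on $E_4$, and put
\[
Q_1=(1,4),\quad Q_2=(-\tfrac17,-\tfrac47),\quad Q_3=(0,0),\quad Q_4=(-\tfrac17,\tfrac47),\quad Q_5=(1,-4).
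\]
A tilde now denotes $w\mapsto-w$. Define
\begin{gather*}
F_5=1-2w-16p+7p^2,\qquad F_6=1-10w+47p+2wp-17p^2+p^3,\\
G_5=1+47w+89p-14wp+91p^2-49wp^2-245p^3.
\end{gather*}
The functions $F_5$ and $G_5$ vanish at $Q_5$. Let $S$ and $T$ be the divisors of their remaining zeros, of degrees 3 and 6. The other entries of Table \ref{t:e4} follow from
\[
w^2-16p^2=p(1-p)(1+7p),\qquad (1+3p)^2-w^2=(1-p)^2(1+7p),\qquad F_6\widetilde F_6=(1-p)^6.
\]
The table shows that $Q_j=jQ_1$, and that the points of $S$ sum to $Q_1$. The covering is
\begin{equation}\label{eq:phi4}
\Phi_4=\frac{512\,(w-4p)\,F_5^7}{(1+w+3p)\,G_5^4},\qquad \dv\Phi_4=Q_3+Q_1+Q_5+7S-4T.
\end{equation}
The simple zeros are taken in the order $Q_3,Q_1,Q_5$. The base point is $Q_3$, with local parameter $t=\sqrt p$ and $w=t+11t^3+\cdots$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Function & Divisor & Function & Divisor\\ \hline
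$p$ & $2Q_3-2Q_0$ & $1+w+3p$ & $2Q_5+Q_2-3Q_0$\\
$1-p$ & $Q_1+Q_5-2Q_0$ & $F_5$ & $S+Q_5-4Q_0$\\
$w-4p$ & $Q_1+Q_2+Q_3-3Q_0$ & $F_6$ & $6Q_1-6Q_0$\\
$1-w+3p$ & $2Q_1+Q_4-3Q_0$ & $G_5$ & $T+Q_5-7Q_0$\\ \hline
\end{tabular}
\caption{Divisors on $E_4$.}
\label{t:e4}
\end{table}

Put $D=1-11u+32u^2$. Since $(1-32u^2)^2=D^2+22uD-7u^2$, the $\nu$-invariant functions
\[
p=u/D,\qquad w=v(1-32u^2)/D^2
\]
define an unramified double covering $\psi:E_7\to E_4$. It maps both $(P_3,P_5,P_1)$ and $(P_0,P_2,P_4)$ to $(Q_3,Q_1,Q_5)$. Through $\psi$ we regard functions on $E_4$ as functions on $E_7$.

\begin{propose}
We have $\Phi_4=-4\Phi_7/(1-\Phi_7)^2$. The map $\Phi_4$ is a Belyi map on $E_4$ with the branching pattern $[7^31^3/4^6/2^{12}]$.
\end{propose}
\begin{proof}
Multiplying out gives $G_3G_4=D^2F_5$, so $\psi^*S=U+V$. To identify $\psi^*T$ we differentiate $\Phi_7=2^{-21}\xi^7/m^3$. Put $\delta=2u\,d/du$. Using $2v\,dv/du=1-22u+96u^2$, we find
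\[
\delta\log m=\frac{2+14p}{1-p},\qquad
\delta\log\frac{v+u}{1-8u}=\frac{1+w+3p}{1-p},\qquad
\delta\log\frac{G_3}{G_4}=\frac{2(10p+14p^2+3w+7wp)}{F_5}.
\]
Therefore
\[
\delta\log\Phi_7=\frac{1+7w-21p}{1-p}+\frac{14(10p+14p^2+3w+7wp)}{F_5}=\frac{G_5}{(1-p)F_5}.
\]
The differential $du/v$ has no zeros or poles, and $(v/u)^2=1/p$. So $\dv(du/u)=\psi^*(Q_0-Q_3)$, and
\[
\dv(d\Phi_7/\Phi_7)=\psi^*(T-S-Q_1-Q_3-Q_5).
\]
Comparison with \eqref{eq:J} gives $\psi^*T=J$. Both sides of the claimed identity now have the divisor $A+C+7U+7V-4J$, and both begin with $512v$ at $P_3$. Hence they are equal.

The map $z\mapsto-4z/(1-z)^2$ sends $0$ and $\infty$ to $0$. It branches only at $z=1$ and $z=-1$, with the values $\infty$ and $1$. As $\psi$ is unramified, the branching of $\Phi_4$ follows from Proposition \ref{pr:phi7}.
\end{proof}

\subsection{Evaluations of types (4B) and (4A)}

\begin{theorem}\label{th:4b}
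Near $(p,w)=(0,0)$,\footnote{In \cite[Theorem 6.1]{Vid} the second formula is printed with $(1-p)^{5/7}$. The exponent $1/7$ agrees with the divisor stated in the proof there.}
\begin{align*}
\hpg{-\frac1{28},\frac3{14},\frac{13}{28}}{\frac27,\;\frac67}{\Phi_4}&=\frac{(1-p)^{2/7}F_6^{1/14}}{G_5^{1/7}},\\
\hpg{\frac3{28},\frac5{14},\frac{17}{28}}{\frac37,\;\frac87}{\Phi_4}&=\frac{\widetilde F_6^{\,3/14}\,G_5^{3/7}}{(1-p)^{1/7}F_5},\\
\hpg{\frac{19}{28},\frac{13}{14},\frac{33}{28}}{\frac{11}7,\;\frac{12}7}{\Phi_4}&=\frac{\widetilde F_6^{\,5/14}\,G_5^{19/7}}{(1-p)^{4/7}F_5^5}.
\end{align*}
\end{theorem}
\begin{proof}
Apply \eqref{eq:whipple} with $\alpha=2b_i-\frac1{14}$ to the series in Theorem \ref{th:7b}. This shows that $\Phi_4^{b_i}f_i(\Phi_4)$ is a constant multiple of $(1-\Phi_7)^{-1/14}\,y_i^{\rm(7B)}$. For $i=1$, by \eqref{eq:J}, the divisor of this product is
\[
\tfrac57(P_5+P_2)+\tfrac17(P_1+P_4)-\tfrac17J=\psi^*\big(\tfrac57Q_1+\tfrac17Q_5-\tfrac17T\big)=\psi^*\dv y_1.
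\]
The cases $i=2,3$ are the cyclic shifts of this equality. So each $y_i$ is a solution.
\end{proof}

\begin{theorem}\label{th:4a}
Near $(p,w)=(0,0)$,\footnote{In \cite[Theorem 6.2]{Vid} the factor $w-4p$ is printed as $q-4p$.}
\begin{align*}
\hpg{-\frac3{28},\frac{11}{28},\frac9{14}}{\frac47,\;\frac67}{\Phi_4}&=\frac{(1-7w-21p)(1-p)^{6/7}F_6^{3/14}}{(1-w+3p)\,G_5^{3/7}},\\
\hpg{\frac1{28},\frac{15}{28},\frac{11}{14}}{\frac57,\;\frac87}{\Phi_4}&=\frac{(1-\frac73p)(1-p)^{2/7}\,\widetilde F_6^{\,1/14}\,G_5^{1/7}}{F_5},\\
\hpg{\frac9{28},\frac{23}{28},\frac{15}{14}}{\frac97,\;\frac{10}7}{\Phi_4}&=\frac{(1+7w-21p)\sqrt p\,(1-p)^{4/7}\,\widetilde F_6^{\,1/7}\,G_5^{9/7}}{(w-4p)\,F_5^3}.
\end{align*}
\end{theorem}
\begin{proof}
The first factors of the three numerators have the zero divisors $R_1+Q_4$, $R_2$ and $R_3+Q_2$. So $R_1,R_2,R_3$ sum to $Q_2,Q_0,Q_4$ in the group law.

The equation is a $(-1,\frac17)$-twist of (4B). For $(i,j)=(1,2),(2,1),(3,3)$, Table \ref{t:eq} shows that $y_i\,y_j^{\rm(4B)}\,\Phi_4^{-1/7}$ has the respective divisor
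\[
R_1+Q_5-S,\qquad R_2+Q_1-S,\qquad R_3+Q_3-S.
\]
All three are principal, since $S$ sums to $Q_1$. By Lemma \ref{lm:twist}, $y_i$ times some nonzero rational function is therefore a solution. By Lemma \ref{lm:div}, $\varepsilon_i=f_i(\Phi_4)/r_i-1$ is a rational function with poles bounded by $R_i$.

We have $\Phi_4=512(t-207t^2+\cdots)$. For $i=1,2,3$, both $7\log f_i(\Phi_4)$ and $7\log r_i$ expand respectively as
\[
-198t+O(t^2),\qquad 66t-\tfrac{2728}3t^2+O(t^3),\qquad 552t+O(t^2).
\]
Thus $\varepsilon_2$ has a triple zero and at most two poles, so $\varepsilon_2=0$. For $i=1,3$, a nonzero $\varepsilon_i$ would have the divisor $2Q_3-R_i$, which is not principal. Hence $\varepsilon_1=\varepsilon_3=0$ as well.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Modular relations}

In \cite{Vid}, Theorem \ref{th:3a} is applied to prove three product formulas. With $b_i$ and $f_i$ from the row (3A), and $q=e^{2\pi i\tau}$, they read
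\[
j(\tau)^{1/42-b_i}\,f_i\Big(\frac{1728}{j(\tau)}\Big)=q^{\,b_i-1/42}\prod_{\substack{n\ge1\\ n\not\equiv0,\,\pm(4-i)\ (\mathrm{mod}\ 7)}}\frac1{1-q^n},\qquad i=1,2,3.
\]
They are not part of Theorem \ref{th:main}. For completeness we recall how they follow from the known method of modular differential equations \cite{MMS,FM}.

By Jacobi's triple product, the right-hand sides equal $\eta(\tau)^{-1}\sum_{n\in\ZZ}(-1)^nq^{(14n+2i-1)^2/56}$. These three functions are holomorphic on the upper half-plane, and their span is stable under $\mathrm{SL}(2,\ZZ)$ \cite[Ch.~3]{FK}. As functions of $z=1728/j$ they therefore satisfy a Fuchsian equation $(\theta^3+c_2\theta^2+c_1\theta+c_0)Y=0$.

The exponents at $0$ are $b_i-\frac1{42}$, with sum $\frac12$. Those at $1$ are distinct elements of $\frac12\ZZ_{\ge0}$, and those at $\infty$ are distinct elements of $\frac13\ZZ_{\ge0}$. By the Fuchs relation the nine exponents sum to at most 3, with equality only if there is no other singularity. This forces equality, with the exponents $0,\frac12,1$ at $z=1$ and $0,\frac13,\frac23$ at $z=\infty$.

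At $z=1$ the coefficient $c_2$ has at most a simple pole. Substituting the holomorphic solutions of orders 0 and 1 shows the same for $c_1$ and $c_0$. So each $(1-z)c_k$ is a polynomial of degree at most 1, and the equation is $H(a+\frac1{42};b-\frac1{42})$. Comparing leading terms gives the three formulas.

\end{document}
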